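\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts,mathrsfs}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Prop}[Theo]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\UU}{\mathscr U}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Diametral dimensions and products of compact operators]{Diametral dimensions of metrizable spaces and products of compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture, going back to Bessaga, Mityagin, Pe{\l}czy\'nski, and Rolewicz, that the diametral dimension of every Fr\'echet-Schwartz space can be computed from its bounded sets. Neither completeness nor local convexity is needed, and we determine all metrizable locally convex spaces for which the two diametral dimensions agree. We also show that the Kolmogorov widths of a product of two compact operators between Banach spaces always decay strictly faster than those of one of the factors, and that this factor cannot be prescribed. One of the examples gives a negative answer to a question of Oikhberg and Ostrovskii.
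\end{abstract}

\maketitle

\section{Widths and diametral dimensions of metrizable spaces}

Let $A$ and $U$ be subsets of a real or complex vector space $X$, with $U$ balanced. For $n\in\N_0$, the $n$-th {\em Kolmogorov width} of $A$ with respect to $U$ is
\[
 \delta_n(A,U)=\inf\{\delta>0: A\subseteq \delta U+L \text{ for a subspace $L$ with } \dim L\le n\}.
\]
We call $A$ {\em $U$-precompact} if for every $\eps>0$ there is a finite set $F\subseteq X$ with $A\subseteq \eps U+F$. The decreasing sequence $\delta_n(A,U)$ then tends to $0$. The converse holds if $U$ is absolutely convex and absorbs $A$, see \cite{Pi85}. For non-negative sequences, $a_n\in o(b_n)$ means that, for every $\eps>0$, we have $a_n\le\eps b_n$ for all large $n$.

For a topological vector space $X$ let $\UU_0(X)$ be the system of balanced $0$-neighbourhoods. We say that $X$ is a {\em Schwartz space} if each $U\in\UU_0(X)$ contains a $U$-precompact $V\in\UU_0(X)$. The {\em diametral dimension} of $X$ and its versions for bounded and for compact sets are
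\begin{align*}
 \Delta(X)&=\{\xi\in\R^{\N_0}: \forall\, U\in\UU_0(X)\ \exists\, V\in\UU_0(X),\ V\subseteq U:\ \xi_n\delta_n(V,U)\to0\},\\
 \Delta_b(X)&=\{\xi\in\R^{\N_0}: \forall\, U\in\UU_0(X)\ \forall\, B \text{ bounded}:\ \xi_n\delta_n(B,U)\to0\},\\
 \Delta_c(X)&=\{\xi\in\R^{\N_0}: \forall\, U\in\UU_0(X)\ \forall\, K \text{ compact}:\ \xi_n\delta_n(K,U)\to0\}.
\end{align*}
Any basis may replace $\UU_0(X)$, so in a locally convex space (l.c.s.) one can work with absolutely convex neighbourhoods as usual. Following \cite{DFW16}, we add a superscript $\infty$ when the sequences in question are only required to be bounded. As neighbourhoods absorb bounded sets, we have
\begin{equation}\label{incl}
\begin{array}{ccccc}
 \Delta(X)&\subseteq&\Delta_b(X)&\subseteq&\Delta_c(X),\\[2pt]
 \Delta^\infty(X)&\subseteq&\Delta^\infty_b(X)&\subseteq&\Delta^\infty_c(X),
\end{array}
\end{equation}
and each space in the first row is contained in the one below it.

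In 1961 Mityagin \cite[proposition 9]{Mi61}, quoting joint work with Bessaga, Pe{\l}czy\'nski, and Rolewicz, stated that $\Delta(X)=\Delta_c(X)$ for all Fr\'echet spaces. This fails for infinite-dimensional Banach spaces, and even $\Delta(X)=\Delta_b(X)$ fails for Fr\'echet-Montel spaces which are not Schwartz. What remained was the conjecture that $\Delta(X)=\Delta_b(X)$ for all Fr\'echet-Schwartz spaces. Terzio\v{g}lu \cite[proposition 1]{Ter13} asserted this equality for quasinormable Fr\'echet spaces. Demeulenaere, Frerick, and Wengenroth \cite{DFW16} recovered his assertion in the modified form $\Delta^\infty(X)=\Delta_b^\infty(X)$, and they proved the conjecture for hilbertizable spaces \cite[theorem 1.4]{DFW16}. Bastin and Demeulenaere \cite{BD17} gave further sufficient conditions as well as non-metrizable counterexamples. The general case is presented as open in \cite{De17}.

In this section we prove the conjecture and then compare the six spaces in \eqref{incl} for an arbitrary metrizable l.c.s. The problem about compact operators to which the conjecture was reduced in \cite{DFW16} is settled in section \ref{products}.

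Hilbert norms enter \cite{DFW16} only in the passage from $\Delta^\infty$ to $\Delta$. We use instead the fact that neighbourhoods are absorbing or, in operator language, that the linking maps between local Banach spaces have dense range. For Banach spaces the resulting estimate is due to Ostrovskii and Shulman \cite[lemma 6.1]{OS09}. They showed that a compact operator maps a compact set onto a set with strictly faster decaying widths, provided that the widths of each set are taken within its closed linear span. The bearing of their lemma on the conjecture seems to have gone unnoticed. Here is a version which does not need convexity.

\begin{Prop}\label{gain}
Let $W\subseteq V\subseteq U$ be balanced absorbing sets such that $V$ is $U$-precompact and $W$ is $V$-precompact. Then
\[
 \delta_n(W,U+U)\in o(\delta_n(W,V)).
\]
Consequently, $\Delta(X)=\Delta^\infty(X)$ for every Schwartz space $X$.
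\end{Prop}

\begin{proof}
Let $\eps>0$. Since $W$ absorbs finite sets, there is $c>0$ with $V\subseteq\eps U+cW$. For large $n$ we have $\delta_n(W,V)<\eps/c$. Take any $\delta$ strictly between these two numbers and a subspace $L$ with $\dim L\le n$ and $W\subseteq\delta V+L$. Using this inclusion twice we obtain
\[
 W\subseteq \eps\delta U+c\delta W+L\subseteq \eps\delta U+c\delta^2V+L\subseteq\eps\delta(U+U)+L.
\]
Thus $\delta_n(W,U+U)\le\eps\,\delta_n(W,V)$ for all large $n$.

Now let $X$ be Schwartz, $\xi\in\Delta^\infty(X)$, and $U'\in\UU_0(X)$. Choose $U\in\UU_0(X)$ with $U+U\subseteq U'$, then a $U$-precompact neighbourhood $V\subseteq U$, and finally a $V$-precompact neighbourhood $W\subseteq V$ so small that $\xi_n\delta_n(W,V)$ is bounded. The first part gives $\xi_n\delta_n(W,U')\to0$.
\end{proof}

The next step is the argument of \cite[proposition 1.1]{DFW16}. We repeat it to show that it produces a compact set and works without completeness or convexity.

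\begin{Prop}\label{nullseq}
$\Delta_c^\infty(X)\subseteq\Delta^\infty(X)$ for every metrizable Schwartz space $X$.
\end{Prop}

\begin{proof}
Let $\xi\notin\Delta^\infty(X)$, and let $U'$ be a neighbourhood for which the defining condition fails. Choose $U\in\UU_0(X)$ with $U+U+U\subseteq U'$ and a decreasing basis $(V_k)_{k\in\N}$ of $\UU_0(X)$ consisting of $U$-precompact subsets of $U$. For every $k$ there is $n_k$ with $\xi_{n_k}\ne0$ and
\[
 t_k=k/|\xi_{n_k}|<\delta_{n_k}(V_k,U').
\]
Cover $V_k$ by finitely many translates of $t_kU$ which meet $V_k$, and pick a point of $V_k$ in each of them. This gives a finite set $F_k\subseteq V_k$ with $V_k\subseteq t_k(U+U)+F_k$. An inclusion $F_k\subseteq t_kU+L$ with $\dim L\le n_k$ would imply $V_k\subseteq t_kU'+L$, which is impossible. Hence $\delta_{n_k}(F_k,U)\ge t_k$.

Every $0$-neighbourhood contains all but finitely many points of $K=\{0\}\cup\bigcup_kF_k$, so $K$ is compact. Since $|\xi_{n_k}|\delta_{n_k}(K,U)\ge k$ for all $k$, we have $\xi\notin\Delta_c^\infty(X)$.
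\end{proof}

By \ref{gain} and \ref{nullseq}, the largest space in \eqref{incl} is contained in the smallest one. This proves the conjecture.

\begin{Theo}\label{main}
For every metrizable Schwartz space $X$, locally convex or not,
\[
 \Delta(X)=\Delta_b(X)=\Delta_c(X)=\Delta^\infty(X)=\Delta_b^\infty(X)=\Delta_c^\infty(X).
\]
In particular, $\Delta(X)=\Delta_b(X)$ for every Fr\'echet-Schwartz space.
\end{Theo}

To treat spaces which are not Schwartz we need a standard volume estimate. It will be used again in section \ref{products}.

\begin{Prop}\label{volume}
Let $p$ be a semi-norm and $D$ a set of more than $(4r+2)^{2n}$ points such that $p(x)\le r$ and $p(x-y)\ge1$ for all distinct $x,y\in D$. For every subspace $L$ with $\dim L\le n$, some point of $D$ has $p$-distance at least $1/4$ from $L$.
\end{Prop}

\begin{proof}
Otherwise choose $l_x\in L$ with $p(x-l_x)<1/4$ for each $x\in D$. In the normed space $L/(L\cap\ker p)$, of real dimension at most $2n$, the balls of radius $1/4$ around the $l_x$ are disjoint and lie in the ball of radius $r+1/2$ around $0$. Comparing volumes gives $|D|\le(4r+2)^{2n}$.
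\end{proof}

\begin{Prop}\label{nonschwartz}
If a metrizable l.c.s.\ $X$ is not Schwartz, then $\Delta(X)=c_0$ and $\Delta_c^\infty(X)=\ell^\infty$.
\end{Prop}

\begin{proof}
The inclusions $c_0\subseteq\Delta(X)$ and $\ell^\infty\subseteq\Delta_c^\infty(X)$ are clear. There is an absolutely convex $U\in\UU_0(X)$ such that no $0$-neighbourhood is $U$-precompact. For every neighbourhood $V\subseteq U$ the sequence $\delta_n(V,U)$ then has a positive limit, which gives $\Delta(X)\subseteq c_0$.

Let $p$ be the Minkowski functional of $U$ and $(V_k)_{k\in\N}$ a decreasing basis of $\UU_0(X)$ with $V_1\subseteq U$. As $V_k$ is not $U$-precompact, it contains an infinite set whose points have mutual $p$-distances at least $\eps_k$, for some $\eps_k>0$. Given an unbounded sequence $\xi$, choose $n_k$ with $|\xi_{n_k}|\eps_k\ge4k$. Proposition \ref{volume}, applied to $p/\eps_k$, yields a finite set $F_k\subseteq V_k$ with $\delta_{n_k}(F_k,U)\ge\eps_k/4$. The compact set $K=\{0\}\cup\bigcup_kF_k$ satisfies $|\xi_{n_k}|\delta_{n_k}(K,U)\ge k$, and so $\xi\notin\Delta^\infty_c(X)$.
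\end{proof}

\begin{Theo}\label{all}
Every metrizable l.c.s.\ $X$ satisfies
\[
 \Delta_c(X)=\Delta^\infty(X)=\Delta_b^\infty(X)=\Delta_c^\infty(X),
\]
and exactly one of the following cases occurs.
\begin{enumerate}
\item $X$ is Schwartz, and $\Delta(X)=\Delta_b(X)=\Delta^\infty(X)\supseteq\ell^\infty$.
\item $X$ is not Schwartz but all its bounded sets are precompact, $\Delta(X)=c_0$, and $\Delta_b(X)=\Delta^\infty(X)=\ell^\infty$.
\item Some bounded set of $X$ is not precompact, $\Delta(X)=\Delta_b(X)=c_0$, and $\Delta^\infty(X)=\ell^\infty$.
\end{enumerate}
\end{Theo}

\begin{proof}
Bounded sets of Schwartz spaces are precompact, so the cases exclude each other. The first one is theorem \ref{main}. If $X$ is not Schwartz, then $\Delta_c(X)$ and $\Delta^\infty(X)$ both contain $\ell^\infty$, and \eqref{incl} together with \ref{nonschwartz} shows that the four displayed spaces equal $\ell^\infty$. Moreover, $c_0=\Delta(X)\subseteq\Delta_b(X)\subseteq\ell^\infty$. If all bounded sets are precompact, then $\ell^\infty\subseteq\Delta_b(X)$. Otherwise some sequence $\delta_n(B,U)$ has a positive limit, and $\Delta_b(X)\subseteq c_0$.
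\end{proof}

Mityagin's statement thus becomes true for all Fr\'echet spaces if $\Delta$ is replaced by $\Delta^\infty$. As originally formulated, it holds precisely for the Schwartz spaces. Since quasinormable Fr\'echet-Montel spaces are Schwartz, theorem \ref{all} also confirms Terzio\v{g}lu's assertion without modification, and it removes the hilbertizability assumption from \cite[proposition 1.5]{DFW16}:

\begin{Cor}
A Fr\'echet space $X$ satisfies $\Delta(X)=\Delta_b(X)$ if and only if it is Schwartz or not Montel. It satisfies $\Delta_b(X)=\Delta_b^\infty(X)$ if and only if it is Montel.
\end{Cor}

\section{Products of compact operators}\label{products}

From now on $X,Y,Z$ are Banach spaces with closed unit balls $B_X,B_Y,B_Z$, and operators are linear and bounded. For $T:X\to Y$ we write $\delta_n(T)=\delta_n(T(B_X),B_Y)$. This number changes by at most $\|T-\tilde T\|$ if $T$ is replaced by $\tilde T$. Recall that a Banach space has the {\em approximation property} if its identity is a limit of finite rank operators, uniformly on compact sets.

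For compact operators $T:X\to Y$ and $S:Y\to Z$ between Hilbert spaces, \cite[proposition 1.2]{DFW16} gives both
\[
 \delta_n(ST)\in o(\delta_n(T))\quad\text{and}\quad\delta_n(ST)\in o(\delta_n(S)).
\]
It is left open there whether, for Banach spaces, the product improves on at least one of its factors in this sense. The lemma of Ostrovskii and Shulman gives the first relation if $T$ has dense range. Without such an assumption the first relation is problem 8.1 of Oikhberg and Ostrovskii \cite{OO13}: does $\delta_n(S(K),B_Z)\in o(\delta_n(K,B_Y))$ hold for every compact set $K\subseteq Y$ and every compact operator $S$? They observe that it does if the widths of $K$ decrease more slowly than a geometric progression.

We will show that one of the two relations always holds and that each of them can fail. For compact operators $T:X\to Y$ and $S:Y\to Z$ we put
\[
 Z_0=\overline{ST(X)}
\]
and denote the quotient map by $q:Z\to Z/Z_0$. The first relation is obtained by a perturbation of the argument in \ref{gain}.

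\begin{Prop}\label{inner}
If $qS$ has finite rank, or if $Z/Z_0$ has the approximation property, then $\delta_n(ST)\in o(\delta_n(T))$.
\end{Prop}

\begin{proof}
Let $\eps>0$. In both cases there is a finite rank operator $\Psi$ on $Z/Z_0$ with $\|qS-\Psi qS\|<\eps$. Write $\Psi=q\Phi$ with a finite rank operator $\Phi:Z/Z_0\to Z$. Then $S_1=S-\Phi qS$ is compact, $S_1T=ST$, and $\|qS_1\|<\eps$. Every point of the precompact set $S_1(B_Y)$ thus has distance less than $\eps$ from $ST(X)$. Hence there is $c>0$ with
\[
 S_1(B_Y)\subseteq2\eps B_Z+c\,ST(B_X).
\]
If $T(B_X)\subseteq\delta B_Y+L$, then $ST(B_X)\subseteq\delta S_1(B_Y)+S_1(L)$, and therefore
\[
 ST(B_X)\subseteq2\eps\delta B_Z+c\delta\,ST(B_X)+S_1(L)\subseteq(2\eps+c\delta\|S_1\|)\,\delta B_Z+S_1(L).
\]
Since $\delta_n(T)\to0$, we get $\delta_n(ST)\le3\eps\,\delta_n(T)$ for large $n$.
\end{proof}

If $qS$ has infinite rank, then a subspace which approximates $S(B_Y)$ well has many directions which are of no use for $ST(B_X)$, and we exchange them for better ones. Removing one such direction at the cost of a constant factor is the idea of \cite[lemma 3.3]{OS09}. The difficulty here is that the accumulated factor depends on the accuracy we aim at. We overcome it by arranging that it multiplies only a much smaller, second error.

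\begin{Prop}\label{outer}
If $qS$ has infinite rank, or if $Y/\ker S$ has the approximation property, then $\delta_n(ST)\in o(\delta_n(S))$.
\end{Prop}

\begin{proof}
Fix $\eps>0$. As $\delta_n(S)\to0$, it suffices to find $\delta_*>0$, independent of $n$, such that
\begin{equation}\label{M}
 S(B_Y)\subseteq\delta B_Z+M,\qquad\dim M\le n,\qquad0<\delta\le\delta_*
\end{equation}
implies $\delta_n(ST)\le2\eps\delta$.

Suppose first that $qS$ has infinite rank. By Riesz's lemma there are $y_i\in Y$, $i\in\N$, such that the $qSy_i$ are unit vectors with mutual distances at least $1$. Subtracting suitable elements of $T(X)$ from the $y_i$, we may assume $\|Sy_i\|\le2$.

Choose a finite set $F\subseteq Y$ with $T(B_X)\subseteq F+\eps B_Y$, and put $m=|F|$ and $\eps'=25^{-m}\eps$. The precompact set $(T(B_X)-F)\cap\eps B_Y$ contains a finite $\eps'$-net $D$. Thus
\begin{equation}\label{twonets}
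 T(B_X)\subseteq F+D+\eps'B_Y\quad\text{and}\quad D\subseteq\eps B_Y.
\end{equation}
Fix an integer $N>6^{2(|D|+m)}$, and choose $\delta_*>0$ with $\delta_*\|y_i\|\le1/8$ for all $i\le N$.

Now assume \eqref{M}. For $d\in D$ there is $u_d\in Z$ with $\|u_d\|\le\eps\delta$ and $Sd-u_d\in M$. For $i\le N$ there is $w_i\in M$ with $\|Sy_i-w_i\|\le1/8$, so that $\|w_i\|\le3$. We select $v_1,\dots,v_m$ from the $w_i$ inductively. Given $v_1,\dots,v_{j-1}$, put
\[
 G_j=Z_0+\spn\{u_d:d\in D\}+\spn\{v_1,\dots,v_{j-1}\}.
\]
Since $\dim q(G_j)\le|D|+m$, proposition \ref{volume} with $r=1$ gives $i\le N$ such that
\[
 \dist(Sy_i,G_j)=\dist(qSy_i,q(G_j))\ge1/4.
\]
We take $v_j=w_i$. Then $\dist(v_j,G_j)\ge1/8$, and the Hahn-Banach theorem yields $\varphi_j\in Z'$ vanishing on $G_j$ with $\varphi_j(v_j)=1$ and $\|\varphi_j\|\le8$.

The operator $\Pi_jz=z-\varphi_j(z)v_j$ has norm at most $25$, is the identity on $G_j$, and annihilates $v_j$. Consequently, $\Pi=\Pi_1\Pi_2\cdots\Pi_m$ has norm at most $25^m$, is the identity on $G_1$, and annihilates $v_1,\dots,v_m$. These are $m$ linearly independent vectors of $M$, so
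\[
 L=\Pi\big(M+\spn S(F)\big)
\]
has dimension at most $n$. For $x\in B_X$, \eqref{M} and \eqref{twonets} give a decomposition
\[
 STx=w+u_d+\eps'\delta z\quad\text{with } w\in M+\spn S(F),\ d\in D,\ z\in B_Z.
\]
As $\Pi$ fixes $STx$ and $u_d$, we obtain
\[
 \|STx-\Pi w\|=\|u_d+\eps'\delta\,\Pi z\|\le\eps\delta+25^m\eps'\delta=2\eps\delta.
\]
Hence $\delta_n(ST)\le2\eps\delta$.

Suppose next that $Y/\ker S$ has the approximation property. Passing to this quotient changes neither $ST$ nor $\delta_n(S)$, so we may assume that $S$ is injective. The functionals $\varphi\circ S$ with $\varphi\in Z'$ then separate the points of $Y$. By the Mackey-Arens theorem they are dense in $Y'$ for uniform convergence on compact sets. Together with the approximation property, this gives an operator $\Phi=\sum_{i=1}^k\varphi_i(\cdot)y_i$ with $\varphi_i\in Z'$, $y_i\in B_Y$, and $\|T-\Phi ST\|\le\eps$. Choose $\delta_*>0$ with $\delta_*\sum_i\|\varphi_i\|\le1/2$.

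Assuming \eqref{M}, pick $w_i\in M$ with $\|Sy_i-w_i\|\le\delta$. The operator $J=I+\sum_i\varphi_i(\cdot)(w_i-Sy_i)$ on $Z$ is invertible with $\|J^{-1}\|\le2$. For $x\in B_X$ we have
\[
 JSTx=S(T-\Phi ST)x+\sum_i\varphi_i(STx)w_i\in\eps\delta B_Z+M.
\]
Thus $ST(B_X)\subseteq2\eps\delta B_Z+J^{-1}(M)$.
\end{proof}

The assumptions involving the approximation property are both satisfied in Hilbert spaces, so \ref{inner} and \ref{outer} contain \cite[proposition 1.2]{DFW16}. The two assumptions on the rank are complementary, and they answer the question for all Banach spaces.

\begin{Theo}\label{dichotomy}
Let $T:X\to Y$ and $S:Y\to Z$ be compact operators between Banach spaces. Then
\[
 \delta_n(ST)\in o(\delta_n(T))\quad\text{or}\quad\delta_n(ST)\in o(\delta_n(S)).
\]
The first relation holds if $\overline{ST(X)}$ has finite codimension in $\overline{S(Y)}$, and the second holds if this codimension is infinite.
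\end{Theo}

\begin{Cor}
Every compact operator $T$ on a Banach space satisfies $\delta_n(T^2)\in o(\delta_n(T))$.
\end{Cor}

It remains to show that neither alternative can be omitted. In view of \ref{inner} and \ref{outer}, any example must involve a space without the approximation property. Enflo \cite{En73} constructed a separable reflexive space $W$ of this kind. By a theorem of Grothendieck \cite[theorem 1.e.4]{LT77}, there are then a Banach space $E$ and a compact operator $R:E\to W$ which is not a norm limit of finite rank operators. After scaling $R$ and replacing $W$ by $\overline{R(E)}$, we may assume that $R$ has dense range and that
\begin{equation}\label{R}
 \|R-A\|>1\quad\text{for every finite rank operator }A:E\to W.
\end{equation}
We keep $E$, $W$, and $R$ fixed. To turn \eqref{R} into lower bounds for widths, we use that a good subspace for a small perturbation of a finite rank operator must be a graph over the range of that operator.

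\begin{Prop}\label{graph}
Let $P,G:X\to Z$ be operators such that $H=P(X)$ has finite dimension $n$, and let $\eta>0$. Assume that
\[
 \sup_{x\in B_X}\dist(Gx-APx,H)\ge2\eta\quad\text{for every linear }A:H\to Z.
\]
Then $\delta_n(P+tG)\ge\eta t$ for all sufficiently small $t>0$.
\end{Prop}

\begin{proof}
Fix $x_1,\dots,x_n\in B_X$ such that the $Px_i$ form a basis of $H$. The constants in the $O$-terms below depend only on $P$, $G$, $\eta$, and this choice. Suppose that $(P+tG)(B_X)\subseteq\eta tB_Z+L$ with $\dim L\le n$. Choose $l_i\in L$ with $\|(P+tG)x_i-l_i\|\le\eta t$ and define $A:H\to Z$ by $APx_i=(l_i-Px_i)/t$. Then $\|A\|=O(1)$, so $t\|A\|\le1/2$ if $t$ is small. The map $h\mapsto h+tAh$ from $H$ to $L$ is then injective, hence bijective.

For $x\in B_X$ we can therefore write
\[
 Px+tGx=h+tAh+\eta tz\quad\text{with }h\in H,\ z\in B_Z.
\]
This gives first $\|h\|=O(1)$ and then $\|h-Px\|=O(t)$. From
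\[
 Gx-APx=t^{-1}(h-Px)+A(h-Px)+\eta z
\]
we get $\dist(Gx-APx,H)\le\eta+O(t)$ uniformly on $B_X$. For small $t$ this contradicts the assumption.
\end{proof}

The first relation fails already for operators on $\ell^1$. Taking $K=\overline{T(B_{\ell^1})}$ in the following theorem gives a negative solution of \cite[problem 8.1]{OO13}.

\begin{Theo}\label{exinner}
There are compact operators $S$ and $T$ on $\ell^1$, with $S$ diagonal and injective, such that $\delta_n(ST)\notin o(\delta_n(T))$.
\end{Theo}

\begin{proof}
Let $\pi:\ell^1\to W$ be a surjective operator with $\|\pi\|\le1$. Surjections between Banach spaces lift compact sets, so $R(B_E)$ lies in the image of a compact subset of $\ell^1$. The tails of the elements of this subset tend to $0$ uniformly. It is therefore contained in $\sigma(B_{\ell^1})$ for a diagonal operator $\sigma$ whose entries form a strictly positive null sequence. We thus have a (non-linear) map $y:B_E\to B_{\ell^1}$ with $\pi\sigma y(e)=Re$ for all $e\in B_E$.

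We claim that for every finite-dimensional subspace $N\subseteq\ker\pi$ there is a finite non-empty set $D\subseteq B_E$ such that
\begin{equation}\label{nolift}
 \max_{e\in D}\dist(\sigma y(e)-\Lambda e,N)\ge1/3\quad\text{for every linear }\Lambda:\spn D\to\ell^1.
\end{equation}
Assume that every $D$ admits a map $\Lambda_D$ violating \eqref{nolift}. Let $\rho$ be a bounded projection of $\ell^1$ onto $N$. Replacing $\Lambda_D$ by $(I-\rho)\Lambda_D$, we may assume $\rho\Lambda_D=0$. For $e\in D$ we have
\[
 \Lambda_De=\sigma y(e)-h+z\quad\text{with }h\in N,\ \|z\|\le1/3.
\]
Applying $\pi$ gives $\|Re-\pi\Lambda_De\|\le1/3$, and applying $\rho$ gives $\|h\|\le\|\rho\|(\|\sigma\|+1)$. Hence $\Lambda_De\in C+\frac13B_{\ell^1}$ for a compact set $C$ which depends neither on $D$ nor on $e$. Choose a projection $\tau$ onto finitely many coordinates with $(I-\tau)(C)\subseteq\frac13B_{\ell^1}$. As $\|I-\tau\|\le1$, we get $\|(I-\tau)\Lambda_De\|\le2/3$, and so
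\[
 \|Re-\pi\tau\Lambda_De\|\le1\quad\text{for all }e\in D.
\]
The maps $\pi\tau\Lambda_D$ take values in one fixed finite-dimensional space. Their pointwise limit along an ultrafilter refining the order filter on the finite subsets of $B_E$ is a linear map $A:E\to W$ of finite rank with $\|R-A\|\le1$. This contradicts \eqref{R} and proves the claim.

Let $X=\ell^1$ and $Y=Z=\ell^1\times\ell^1$ with the sum norm, which we identify with $\ell^1$. Put $S=\sigma\times\sigma$. Starting with $T_0=0$, we construct operators $T_k:X\to Y$ which vanish on all but finitely many of the canonical unit vectors and take values in $\ker(\pi\sigma)\times\ell^1$, together with numbers $n_k\in\N_0$ and $0<t_k\le1/k$, such that
\begin{equation}\label{step}
 \delta_{n_k}(T_k)\le t_k\quad\text{and}\quad\delta_{n_k}(ST_k)\ge t_k/6.
\end{equation}
At each step $\|T_k-T_{k-1}\|$ can be made as small as we please.

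Let $T_{k-1}$ be given, with range $H_0$. The first components of the elements of $S(H_0)$ form a finite-dimensional subspace $N\subseteq\ker\pi$. Take $D$ as in \eqref{nolift} and put $E_0=\spn D$. Choose a linear map $\lambda:E_0\to\ell^1$ with $\pi\sigma\lambda=R|_{E_0}$ and an injective linear map $\iota:E_0\to\ell^1$ such that $\{0\}\times\iota(E_0)$ meets $H_0$ only in $0$. Pick distinct canonical unit vectors $x_e$, $e\in D$, on which $T_{k-1}$ vanishes. Define $P,G:X\to Y$ by
\[
 Px_e=(0,\iota e)\quad\text{and}\quad Gx_e=(y(e)-\lambda e,0),
\]
and by $P=T_{k-1}$ and $G=0$ on the other unit vectors. Then $P$ has rank $n_k=\dim H_0+\dim E_0$. We put $T_k=P+t_kG$, with $t_k$ still to be chosen. This operator takes values in $\ker(\pi\sigma)\times\ell^1$, and it is close to $T_{k-1}$ if $\iota$ and $t_k$ are small.

Since $T_kx_e=(-t_k\lambda e,\iota e)+t_k(y(e),0)$, the images of all unit vectors lie within $t_k$ of the subspace
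\[
 H_0+\{(-t_k\lambda e,\iota e):e\in E_0\},
\]
whose dimension is at most $n_k$. As $X=\ell^1$, this proves the first inequality in \eqref{step}.

Because $S$ is injective, $H=SP(X)$ has dimension $n_k$, and the first components of its elements lie in $N$. For any linear $A:H\to Z$, the first component of $SGx_e-ASPx_e$ has the form $\sigma y(e)-\Lambda e$ with a linear map $\Lambda:E_0\to\ell^1$. By \eqref{nolift}, proposition \ref{graph} applies to $SP$ and $SG$ with $\eta=1/6$. This gives the second inequality in \eqref{step} for small $t_k$.

We take the increments so small that $(T_k)$ converges in norm to a compact operator $T$ with $(1+\|S\|)\|T-T_k\|\le t_k/12$ for all $k\ge1$. Then
\[
 \delta_{n_k}(T)\le2t_k\quad\text{and}\quad\delta_{n_k}(ST)\ge t_k/12.
\]
In particular, the numbers $\delta_{n_k}(T)$ are positive and tend to $0$, so $n_k\to\infty$. The quotients $\delta_{n_k}(ST)/\delta_{n_k}(T)$ are at least $1/24$.
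\end{proof}

\begin{Theo}\label{exouter}
There are compact operators $T:X\to Y$ and $S:Y\to Z$ between Banach spaces such that $\delta_n(ST)\notin o(\delta_n(S))$.
\end{Theo}

\begin{proof}
We take $T=R:E\to W$. Choose $\psi_i\in B_{W'}$, $i\in\N$, with $\|w\|=\sup_i|\psi_i(w)|$ for all $w\in W$. Let $Q_j:W\to W_j$ be the quotient map modulo $\ker\psi_1\cap\dots\cap\ker\psi_j$. Then $\|Q_jw\|$ increases to $\|w\|$.

We claim that, for every operator $P$ from $E$ onto a finite-dimensional space $H$ and all sufficiently large $j$,
\begin{equation}\label{noquot}
 \|Q_jR-AP\|\ge1\quad\text{for every linear }A:H\to W_j.
\end{equation}
Otherwise there are $A_j:H\to W_j$ with $\|Q_jR-A_jP\|<1$ for infinitely many $j$. They are uniformly bounded because $P$ is onto. Lifting their values on a basis of $H$, we get uniformly bounded operators $\tilde A_j:H\to W$ with $Q_j\tilde A_j=A_j$. Since $W$ is reflexive, a subsequence converges pointwise weakly to some $A:H\to W$. For $e\in B_E$ and $i\le j$ we have $\|Q_i(Re-\tilde A_jPe)\|<1$. Letting first $j\to\infty$ and then $i\to\infty$ gives $\|R-AP\|\le1$, contrary to \eqref{R}.

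Let $Z$ be the $\ell^1$-sum of the spaces $W_j$, and regard each $Q_j$ as an operator into $Z$. Starting with $S_0=0$, we define $S_k=S_{k-1}+t_kQ_{j_k}$ with $j_1<j_2<\cdots$ as follows. Let $n_k$ be the rank of $S_{k-1}$. Since $R$ has dense range, $P=S_{k-1}R$ has the same rank. Choose $j_k$ larger than the previous indices and such that \eqref{noquot} holds for $P$. The projection of $Z$ onto $W_{j_k}$ has norm one and annihilates $H=P(E)$. Hence proposition \ref{graph} applies to $P$ and $G=Q_{j_k}R$ with $\eta=1/2$. For every sufficiently small $t_k>0$ we thus have
\[
 \delta_{n_k}(S_k)\le t_k\quad\text{and}\quad\delta_{n_k}(S_kR)\ge t_k/2.
\]
If the $t_k$ tend to $0$ fast enough, then $(S_k)$ converges to a compact operator $S:W\to Z$ with $(1+\|R\|)\|S-S_k\|\le t_k/4$ for all $k\ge1$. It follows that $\delta_{n_k}(S)\le2t_k$ and $\delta_{n_k}(SR)\ge t_k/4$. As before $n_k\to\infty$, and the quotients $\delta_{n_k}(SR)/\delta_{n_k}(S)$ are at least $1/8$.
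\end{proof}

\end{document}
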